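\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\allowdisplaybreaks

\title{An Efficient Approximation Scheme with Near-Optimal\\ Running Time for MNL-Driven Product Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the market share ranking problem of \citet{DGMM22}, a platform orders $n$ products for $K$ customer segments. Each segment scans the list until its reservation price is reached, and then chooses among the products it has seen according to the Multinomial Logit (MNL) model. \citet{SS25} gave a $(1-\eps)$-approximation running in $n^{O(\eps^{-6}\log(1/\eps))}$ time, and asked whether an efficient polynomial-time approximation scheme (EPTAS) exists.

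We answer this question with a deterministic scheme whose running time is
\[ 2^{O(\eps^{-1/2}\log^{5/2}(1/\eps))}+O(nK\log(nK)). \]
It rests on a structural theorem: after a simple preprocessing step, some near-optimal ranking is a permutation of path-width $\tilde O(1/\sqrt{\eps})$. We also prove that the exponent $1/2$ cannot be lowered, unless 3-SAT on $N$ clauses can be solved in $2^{O(N^{\beta})}$ time for some $\beta<1$. This lower bound holds even when reservation prices do not depend on the position.
\end{abstract}

\tableofcontents

\section{Introduction}

Online retailers present their products as a ranked list, of which most shoppers examine only a part. The ranking therefore determines which products are compared at all. It also affects how long a shopper keeps looking, since one who has already found attractive options has less reason to continue.

\paragraph{Search-based consideration sets.} \citet{DGMM22} capture both effects in a sequential search model in the spirit of \citet{Weitzman79}. They show that an optimally searching customer stops once the total preference weight she has seen reaches a position-dependent reservation price. An attractive product at the top of the list is thus seen by everyone, but it also cuts searches short, and sorting by attractiveness is not optimal in general. This paper studies how much time is needed to find a ranking whose market share is nearly optimal.

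\subsection{Formal model description}\label{sec:model}

\paragraph{Products and assignments.} There are $n$ products with preference weights $w_1,\dots,w_n>0$, the largest being $w_{\max}$. An \emph{assignment} is a bijection $\cA:[n]\to[n]$ from positions to products. We write $\cA[1,p]$ for the set of products in the first $p$ positions, and $W^{\cA}_p=w(\cA[1,p])$ for their total weight.

\paragraph{Customers.} Segment $k\in[K]$, called customer $k$ for short, has a proportion $\theta_k\ge 0$, where $\sum_k\theta_k=1$, and reservation prices $r^k_1\ge\dots\ge r^k_n$. Her stopping point $s^{\cA}_k$ is the first position $p$ with $W^{\cA}_p\ge r^k_p$, or $n$ if there is none. Her consideration set is $C^{\cA}_k=\cA[1,s^{\cA}_k]$. Put $r^k_0=\infty$. As prefix weights increase and reservation prices decrease,
\begin{equation}\label{eq:stop}
s^{\cA}_k>p\quad\Longleftrightarrow\quad W^{\cA}_p<r^k_p\qquad\qquad(0\le p<n).
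\end{equation}

\paragraph{Objective function.} Let $f(x)=\frac{x}{1+x}$. The \emph{market share ranking problem} asks for an assignment that maximizes
\[ M(\cA)=\sum_{k\in[K]}\theta_k\, f\bigl(w(C^{\cA}_k)\bigr), \]
and $\opt$ denotes this maximum. The input consists of $\Theta(nK)$ rational numbers. The running time of our algorithm is measured in arithmetic operations and comparisons. All numbers it handles have encoding length polynomial in the input length and $1/\eps$.

\subsection{Existing results and open questions}

\paragraph{Approximation schemes.} \citet{DGMM22} showed that sorting by decreasing weight is a $\frac12$-approximation, and gave a $(1-\eps)$-approximation running in $K^2n^{O(\eps^{-1}\log(w_{\max}/w_{\min}))}$ time. \citet{SS25} removed the dependence on the weights, obtaining a PTAS with running time $n^{O(\eps^{-6}\log(1/\eps))}$. To our knowledge, this is the best bound to date. They ask whether a PTAS can be obtained by dynamic programming, and they leave both answers to the next question open:
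\begin{quote}
\emph{Does market share ranking admit an EPTAS, that is, a scheme whose running time is a function of $\eps$ times a fixed polynomial in the input size?}
\end{quote}

\paragraph{Intractability.} The problem is NP-hard \citep{DGMM22}, and strongly so \citep{SS25}. This rules out a polynomial dependence on $1/\eps$, but leaves a wide range of possibilities:
\begin{quote}
\emph{If an EPTAS exists, what is the best possible dependence on $\eps$?}
\end{quote}

\subsection{Main contributions}

We show that an EPTAS exists, and that the right dependence on the accuracy is $2^{(1/\eps)^{1/2+o(1)}}$, assuming that 3-SAT requires nearly exponential time.

\paragraph{Hardness results.} Section~\ref{sec:hardness} proves the lower bound.

\begin{theorem}\label{thm:hard}
Suppose that, for some $\alpha\in(0,\frac12)$, market share ranking can be approximated within factor $1-\eps$ in time $2^{O(\eps^{-\alpha})}$ times a polynomial in the input length. Then 3-SAT on $N$ clauses can be decided in $2^{O(N^{\beta})}$ time for some $\beta<1$. This holds even if the scheme handles only instances with equal proportions and position-independent reservation prices.
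\end{theorem}

This consequence is much stronger than a $2^{o(N)}$-time algorithm, so the lower bound does not rely on the Exponential Time Hypothesis. The consequence is excluded, for example, by the hypothesis SH of \citet[Sec.~5]{MIT26}.

\paragraph{Main result: An efficient approximation scheme.} Sections~\ref{sec:kernel}--\ref{sec:structure} prove the upper bound.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,\frac12)$, an assignment $\cA$ with $M(\cA)\ge(1-\eps)\cdot\opt$ can be computed deterministically in time
\[ 2^{O(\eps^{-1/2}\log^{5/2}(1/\eps))}+O(nK\log(nK)). \]
\end{theorem}

We first reduce the problem to that of ordering $\mathrm{poly}(1/\eps)$ items. Earlier schemes group products into classes whose weights agree up to a factor of $1+\eps$, and use each class from lightest to heaviest. There can be more than $1/\eps$ such classes, which is too many for us. We use classes of ratio about $1+\sqrt\eps$, in which case the order inside a class matters.

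Our main observation is that every class can still be used from lightest to heaviest, provided that the list is not filled from left to right. There is one filling order that works for all classes at once, and it advances through only $\tilde O(1/\sqrt\eps)$ stretches of the list in parallel. We obtain this order from the dual of a linear program. The delicate point is that no prefix weight may increase at all, since an arbitrarily small increase can end a customer's search. The linear program appears only in the analysis; the algorithm is a dynamic program.

\subsection{Related work}

\paragraph{Ideas taken from earlier work on this problem.} Sorting within classes of ratio $1+\eps$ is due to \citet{DGMM22}. From \citet{SS25} we take the treatment of large $w_{\max}$, the division of a ranking by geometrically growing cumulative weight, and the argument that the end of the list may be sorted by decreasing weight. Bundling very small elements is standard in scheduling; see, e.g., \citet{AAWY98}.

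\paragraph{Square-root dependence on the accuracy.} The closest result in spirit is that of \citet{CTV22}, who give a $2^{\tilde O(1/\sqrt\eps)}+n^{O(1)}$-time scheme for $\ell_q$-norm load balancing, along with a nearly matching lower bound. They also hand out classes of ratio $1+\sqrt\eps$ in a common order, and their hardness proof also turns a linear number of violated constraints into a roughly inverse-quadratic gap. Their order is given by the optimal machine loads and is justified by a Taylor expansion. Our objective is discontinuous in the prefix weights and requires a different argument.

\paragraph{Permutations.} The width measure we use is the path-width of a permutation in the form given by \citet{JOP20}. Dynamic programming over measures of this kind is well established in pattern matching \citep{AR08}. Our rounding step adapts the halving argument for the discrepancy of permutations; see \citet{Bohus90} and \citet[Sec.~2.3]{BN26}.

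\section{Hardness Results}\label{sec:hardness}

This section proves Theorem~\ref{thm:hard}. When weights are tiny and reservation prices are evenly spread, all assignments have essentially the same market share. By slightly lowering some of these prices, we can then penalize any chosen set of prefix weights. We use these penalties to encode a formula.

\subsection{The reduction}

We start from the nearly-linear PCP theorem of \citet{Dinur07}, which builds on \citet{BS08}, combined with the linear-size occurrence reduction of \citet{PY91}.

\begin{theorem}[Nearly-linear PCP theorem]\label{thm:pcp}
There are constants $D\in\mathbb{N}$ and $\rho>0$, and a polynomial-time map from 3-CNF formulas with $N$ clauses to CNF formulas $\Phi$ with $\nu\le N\log^{O(1)}N$ clauses, with the following properties. Each clause of $\Phi$ has at most three literals, and each variable occurs at most $D$ times. If the input is satisfiable, so is $\Phi$. Otherwise, every truth assignment violates at least $\rho\nu$ clauses of $\Phi$.
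\end{theorem}

\paragraph{Gadgets and tokens.} Create a \emph{token} for every occurrence of a literal in $\Phi$, and a \emph{gadget} for every variable and every clause. A gadget has up to three \emph{options}, each being a list of tokens:
\begin{itemize}
\item A variable has the option ``true'', listing its negative occurrences, and the option ``false'', listing its positive occurrences.
\item A clause has one option for each of its literals, listing only that occurrence.
\end{itemize}
Pad every option with new private tokens to length exactly $D$, and give the options of each gadget distinct \emph{marks} from $\{3,4,5\}$. Number the gadgets $0,\dots,G-1$ and the tokens $1,\dots,E$. Both $G$ and $E$ are $\Theta(\nu)$.

\paragraph{Jumps.} Let $L=10\,(10DE+5)$. We create the following integers, called \emph{jumps}:
\begin{itemize}
\item a token jump $L+10e$ for every token $e$;
\item an entry jump $L+c$ and an exit jump $L-c-10(e_1+\dots+e_D)$ for every option, where $c$ is its mark and $e_1,\dots,e_D$ are its tokens;
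\item $G(D+2)$ filler jumps, each equal to $L$.
\end{itemize}
Denote the jumps by $a_1,\dots,a_n$ and their sum by $\Lambda$. Every jump lies in $[0.9L,1.1L]$, so $\Lambda=\Theta(\nu^2)$. No jump is congruent to $\pm1$ or $\pm2$ modulo $10$, and each token jump differs from all other jumps.

\paragraph{Safe points.} Let $o_g=g(D+2)L$ for $0\le g\le G$, and note that $\Lambda>o_G$. The \emph{safe} integers are $o_0,\dots,o_{G-1}$, all integers from $o_G$ on, and the points
\begin{equation}\label{eq:safe}
o_g+(i+1)L+c+10(e_1+\dots+e_i),\qquad 0\le i\le D,
\end{equation}
for every gadget $g$ and every option of $g$, with mark $c$ and tokens $e_1,\dots,e_D$.

\paragraph{The ranking instance.} Let $\tau=\Lambda^{-3}$. Product $i$ has weight $\tau a_i$. For every $k\in\{0,\dots,\Lambda-1\}$ there is a customer of proportion $1/\Lambda$. Her reservation price at all positions is $\tau(k+1)$ if $k$ is safe, and $\tau k$ otherwise.

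\subsection{Analysis}

For an assignment $\cA$, let $S_p=a_{\cA(1)}+\dots+a_{\cA(p)}$. A \emph{miss} is a prefix sum among $S_0,\dots,S_{n-1}$ that is not safe. The next lemma is proved in Section~\ref{sec:misses}.

\begin{lemma}\label{lem:misses}
If $\Phi$ is satisfiable, some assignment has no misses. If every truth assignment violates at least $\rho\nu$ clauses, every assignment has at least $\rho\nu/D$ misses.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By~\eqref{eq:stop}, position $p$ is inspected by all customers $k>S_{p-1}$, by customer $k=S_{p-1}$ if this point is safe, and by no one else. This includes $p=1$, since $0$ is safe. Therefore,
\[ \frac1\tau\sum_k w(C^{\cA}_k)=\sum_{p\in[n]}a_{\cA(p)}(\Lambda-S_{p-1})-\sum_{p:\,S_{p-1}\text{ is a miss}}a_{\cA(p)}. \]
The first sum on the right equals $Z=\frac12(\Lambda^2+\sum_ia_i^2)\le\Lambda^2$ for every $\cA$. The total product weight is $\Lambda^{-2}$, and $(1-\Lambda^{-2})x\le f(x)\le x$ on $[0,\Lambda^{-2}]$. By Lemma~\ref{lem:misses}, a satisfiable input gives $\opt\ge(1-\Lambda^{-2})\,\tau Z/\Lambda$, whereas an unsatisfiable one gives
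\[ \opt\le(1-\eta)\,\frac{\tau Z}{\Lambda},\qquad\text{where}\quad\eta=\frac{0.9L\rho\nu}{D\Lambda^2}=\Theta(\nu^{-2}). \]
For large $\nu$ we have $\Lambda^{-2}\le\eta/3$, so a $(1-\frac\eta3)$-approximation tells the two cases apart. The assumed scheme computes one in time $2^{O(\nu^{2\alpha})}\nu^{O(1)}$. This is $2^{O(N^\beta)}$ for any $\beta\in(2\alpha,1)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:misses}}\label{sec:misses}

\paragraph{The satisfiable case.} Fix a satisfying truth assignment. For each variable choose the option named by its value, and for each clause choose the option of a true literal. The chosen variable options contain no occurrence of a true literal, so all chosen options are disjoint. For $g=0,\dots,G-1$, use the entry jump of the chosen option, its token jumps in order, and its exit jump. This leads from $o_g$ through the points~\eqref{eq:safe} to $o_{g+1}$. The remaining jumps are placed last, where all points are safe.

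\paragraph{The unsatisfiable case.} Fix an assignment, and call gadget $g$ \emph{clean} if its window $[o_g-\frac L2,\,o_{g+1}-\frac L2)$ contains no miss. Every safe point below $o_G$ lies in a \emph{layer} $[tL,(t+0.1)L]$ with $t$ an integer. A jump from layer $t$ lands in $[(t+0.9)L,(t+1.2)L]$, which meets no layer other than $t+1$.

Let $g$ be clean. The first prefix sum that is at least $o_g-\frac L2$ is smaller than $o_g+0.6L$. It is safe, so it equals $o_g$. By induction, the next $D+1$ prefix sums lie in the window and have the form~\eqref{eq:safe} for $i=0,\dots,D$, each for some option of $g$. Modulo $10$, such a point equals the mark of its option. Distinct marks differ by $\pm1$ or $\pm2$, which is not the residue of any jump. Hence all $D+1$ points belong to one option, and the $D$ jumps between them are the token jumps of this option.

Each jump is used once, so the options selected in this way by the clean gadgets are disjoint. Set each variable whose gadget is clean according to its option, and the other variables arbitrarily. If the gadgets of a clause and of all its variables are clean, then the literal selected by the clause is true, by disjointness. Each gadget that is not clean thus accounts for at most $D$ violated clauses. It follows that at least $\rho\nu/D$ of the disjoint windows contain a miss. \qed

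\section{Reduction to Few Items}\label{sec:kernel}

We turn to Theorem~\ref{thm:main}. From now on, $1/\eps$ is an integer larger than $45$. We will obtain the ratio $1-45\eps$, which suffices after rescaling $\eps$. This section shows that only $\mathrm{poly}(1/\eps)$ objects need to be ordered.

\subsection{Algorithmic outline}

\paragraph{The unit of error.} Placing the heaviest product first yields a market share of at least $f(w_{\max})$, which exceeds $1-\eps$ when $w_{\max}>1/\eps$. We may therefore assume that $w_{\max}\le1/\eps$. With $u=\min\{1,w_{\max}\}$, we have
\begin{equation}\label{eq:unit}
u\le w_{\max}\le u/\eps\qquad\text{and}\qquad\opt\ge f(u)\ge u/2.
\end{equation}
The function $f$ is increasing, concave and $1$-Lipschitz, with $f(0)=0$. Hence, for $x,x'\ge0$ and $\eta\in[0,1]$,
\begin{equation}\label{eq:loss}
x'\ge x-\eta(u+x)\quad\Longrightarrow\quad f(x')\ge f((1-\eta)x)-\eta u\ge(1-\eta)f(x)-\eta u.
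\end{equation}

\paragraph{Bundles.} A product is \emph{heavy} if its weight is at least $\eps u$, and \emph{light} otherwise. List the light products by weakly decreasing weight, and repeatedly cut off the shortest prefix of weight at least $\eps u$, or all that remains if there is no such prefix. This yields the \emph{bundles} $\cB_1,\dots,\cB_h$. Each weighs less than $2\eps u$, and all but the last weigh at least $\eps u$.

\paragraph{Relevant heavy products.} Split the heavy products into \emph{fine classes} according to the weight intervals $[(1+\eps)^q\eps u,(1+\eps)^{q+1}\eps u)$. By~\eqref{eq:unit}, there are $O(\frac1\eps\log\frac1\eps)$ of them. Put $N_0=\eps^{-3}+1$. Let $\cH_1$ consist of the $N_0$ lightest products of every fine class, and let $\cH_2$ consist of the $|\cH_1|/\eps^3$ heaviest among the other heavy products. In both cases, we take all products if there are fewer. The set $\cH=\cH_1\cup\cH_2$ has size $O(\eps^{-7}\log\frac1\eps)$.

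\paragraph{Canonical assignments.} For $0\le j\le\min\{N_0,h\}$, an assignment is \emph{$j$-canonical} if it has the following form. It begins with the products of $\cH$ and the bundles $\cB_1,\dots,\cB_j$, in any order that keeps the bundles sorted by index. Each bundle occupies consecutive positions, in its listed order. All other products follow by weakly decreasing weight; they form the \emph{tail}.

\begin{lemma}\label{lem:canonical}
For some $j$, there is a $j$-canonical assignment with market share at least $(1-18\eps)\cdot\opt$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:canonical}}

Say that $\cA'$ \emph{$\eta$-covers} $\cA$ if $w(C_k^{\cA'})\ge w(C_k^{\cA})-\eta\,(u+w(C_k^{\cA}))$ for every customer $k$. By~\eqref{eq:unit} and~\eqref{eq:loss}, this implies $M(\cA')\ge M(\cA)-3\eta\cdot\opt$. By~\eqref{eq:stop}, lowering the prefix weights makes no customer stop earlier, and so
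\begin{equation}\label{eq:shadow}
(1-\eps)W^{\cA}_p\le W^{\cA'}_p\le W^{\cA}_p\ \text{ for all }p\quad\Longrightarrow\quad\cA'\text{ $\eps$-covers }\cA.
\end{equation}
We modify an optimal assignment $\cA^0$ in four steps.

\paragraph{Step 1: Bundling.} Let $P_p=\cA^0[1,p]$. Let $P'_p$ consist of the heavy products of $P_p$, together with the longest sequence $\cB_1,\dots,\cB_b$ that weighs no more than the light products of $P_p$. Then $w(P_p)-2\eps u\le w(P'_p)\le w(P_p)$. Moreover, $|P'_p|\le|P_p|$, because these bundles hold the heaviest light products. The sets $P'_p$ grow from $\emptyset$ to $[n]$, and each difference is either one heavy product or a possibly empty sequence of bundles. Let $\cA^1$ list these differences in turn.

If customer $k$ stops at position $s$ under $\cA^0$, then $w(P'_{s-1})\le w(P_{s-1})<r^k_{s-1}\le r^k_{|P'_{s-1}|}$. Under $\cA^1$, she therefore sees $P'_{s-1}$ and the next product. If $\cA^0(s)$ is heavy, she sees all of $P'_s$. Otherwise, $w(P'_{s-1})\ge w(P_s)-3\eps u$. Thus, $\cA^1$ $3\eps$-covers $\cA^0$.

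\paragraph{Step 2: Sorting the fine classes.} Obtain $\cA^2$ by sorting each fine class by weakly increasing weight within the positions it occupies, breaking ties in favor of $\cH_1$. By~\eqref{eq:shadow}, $\cA^2$ $\eps$-covers $\cA^1$.

\paragraph{Step 3: Sorting the end of the list.} View $\cA^2$ as a sequence of heavy products and bundles. Its \emph{head} is the shortest prefix of this sequence with weight at least $w_{\max}/\eps$, or the whole sequence if there is none. Any $N_0$ members of the sequence weigh at least $u/\eps^2\ge w_{\max}/\eps$, so the head has at most $N_0$ members. Consequently, its heavy products lie in $\cH_1$, and its bundles are $\cB_1,\dots,\cB_j$ for some $j\le N_0$.

Obtain $\cA^3$ by sorting all products after the head by weakly decreasing weight, breaking ties in favor of $\cH$. Suppose that customer $k$ stops at $s$ under $\cA^2$ and at $s'$ under $\cA^3$. No prefix weight has decreased, so she loses nothing if $s'\ge s$. If $s'<s$, then $s$ lies beyond the head, and
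\[ W^{\cA^3}_{s'}\ge r^k_{s'}\ge r^k_{s-1}>W^{\cA^2}_{s-1}\ge W^{\cA^2}_s-w_{\max}\ge(1-\eps)W^{\cA^2}_s. \]
Hence, $\cA^3$ $\eps$-covers $\cA^2$.

\paragraph{Step 4: Moving $\cH$ forward.} Obtain $\cA^4$ by moving the products of $\cH$ that lie outside the head to the positions right after it, keeping their relative order and that of the other products. This assignment is $j$-canonical. If $\cH$ contains all heavy products, nothing has changed. Otherwise, $w(\cH_2)\ge|\cH_1|u/\eps^2\ge|\cH_1|w_{\max}/\eps$. In $\cA^3$, all products between the head and the last product of $\cH_2$ belong to $\cH$, so only prefixes that contain all of $\cH_2$ can change. Such a prefix cannot gain weight, since $\cA^3$ is sorted after the head. Only products of $\cH_1$ can enter it, so at most $|\cH_1|$ products leave, and it loses at most an $\eps$-fraction of its weight. By~\eqref{eq:shadow}, $\cA^4$ $\eps$-covers $\cA^3$.

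Altogether, $M(\cA^4)\ge\opt-3\,(3\eps+\eps+\eps+\eps)\cdot\opt$. \qed

\section{Efficient Approximation Scheme: Technical Overview}\label{sec:overview}

Section~\ref{sec:narrow} states the structural theorem, whose proof is deferred to Section~\ref{sec:structure}. Section~\ref{sec:dp} describes the dynamic program, and Section~\ref{sec:analysis} derives Theorem~\ref{thm:main}.

\subsection{Orderings of small width}\label{sec:narrow}

\paragraph{Items and orderings.} Fix $j$. The \emph{items} are the products of $\cH$, numbered by weakly increasing weight, followed by the bundles $\cB_1,\dots,\cB_j$. Let $m=\eps^{-O(1)}$ be their number, and let $v_i\le u/\eps$ be the weight of item $i$. An \emph{ordering} is a bijection $\sigma:[m]\to[m]$ from \emph{slots} to items that keeps the bundles sorted by index. It defines a $j$-canonical assignment, whose market share we denote by $M(\sigma)$. Let $X_p(\sigma)$ be the total weight in the first $p$ slots, and let $\pi_p(\sigma)$ be the number of products they hold.

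\paragraph{Schedules.} A \emph{schedule} is an order in which to fill the slots, written as a chain $\emptyset=A_0\subset A_1\subset\dots\subset A_m=[m]$ with $|A_t|=t$. Slot $p$ is filled \emph{in turn} if $A_{p-1}=[p-1]$ and $A_p=[p]$. A \emph{run} of a set of integers is a maximal interval of consecutive integers contained in it.

\begin{theorem}\label{thm:structure}
There is a bound $d=O(\eps^{-1/2}\log^{3/2}\frac1\eps)$ such that, for every ordering $\sigma^*$, with prefix weights $X^*_p=X_p(\sigma^*)$, there are an ordering $\sigma$ and a schedule with the following properties:
\begin{enumerate}
\item\label{p:width} \emph{Small width:} Each of the sets $A_t$ and $\sigma(A_t)$ has at most $d$ runs.
\item\label{p:bundles} \emph{Same positions:} $\pi_p(\sigma)=\pi_p(\sigma^*)$ for every $p$.
\item\label{p:track} \emph{One-sided error:} $X^*_p-7\eps(u+X^*_p)\le X_p(\sigma)\le X^*_p$ for every $p$.
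\item\label{p:slack} \emph{Slack:} If slot $p$ is not filled in turn, then $X_{p-1}(\sigma)\le X^*_{p-1}-\eps u$.
\end{enumerate}
\end{theorem}

Property~\ref{p:width} says that $\sigma$ has path-width at most $d$, and it will bound the number of states. Property~\ref{p:slack} allows us to use rounded weights whenever the exact prefix weight is not yet known.

\subsection{The dynamic program}\label{sec:dp}

Round each $v_i$ up to a multiple $\hat v_i$ of $\zeta=\eps u/m$. The resulting prefix weights satisfy $X_p(\sigma)\le\hat X_p(\sigma)\le X_p(\sigma)+\eps u$. Let
\[ \phi(\pi,V)=\sum_{k\in[K]:\;V<r^k_\pi}\theta_k \]
be the proportion of customers who continue after seeing $\pi$ products of total weight $V$. This function is weakly decreasing in $V$. We compute a longest path in the following acyclic graph.

\paragraph{States.} \emph{Boundary} $p\in\{0,\dots,m\}$ is the place right after the first $p$ slots. A \emph{label} is a pair $(b,\xi)$, where $b\in\{0,\dots,j\}$ and $\xi\in[0,\sum_i\hat v_i]$ is a multiple of $\zeta$. It is a guess for the number of bundles and the rounded weight that precede a boundary. For $A\subseteq[m]$, let $\partial A$ be the set of boundaries $p\in[m-1]$ such that exactly one of the slots $p$ and $p+1$ lies in $A$.

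A \emph{state} consists of a set $A$ of slots and a set $S$ of items, each with at most $d$ runs, together with a label for every boundary in $\partial A$. The source has $A=S=\emptyset$, and the sink has $A=S=[m]$.

\paragraph{Arcs.} An arc leaving a state chooses a slot $p\notin A$, an item $i\notin S$, a label $(b,\xi)$ for boundary $p-1$, and a label $(b',\xi')$ for boundary $p$, subject to these conditions:
\begin{itemize}
\item $\xi'=\xi+\hat v_i$, and $(b,\xi)=(0,0)$ if $p=1$;
\item either $i$ is a product of $\cH$ and $b'=b$, or $i$ is the bundle $\cB_{b+1}$ and $b'=b+1$;
\item if $p-1$ or $p$ lies in $\partial A$, its chosen label is the one stored in the state.
\end{itemize}
The arc leads to the sets $A\cup\{p\}$ and $S\cup\{i\}$, with the stored and chosen labels restricted to $\partial(A\cup\{p\})$. It exists only if this is a state. Its length is $\phi(\pi,V)\cdot(f(\xi')-f(\xi))$, where
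\[ \pi=p-1-b+|\cB_1\cup\dots\cup\cB_b|\qquad\text{and}\qquad V=\begin{cases}\sum_{i'\in S}v_{i'}&\text{if }A=[p-1],\\ \xi&\text{otherwise.}\end{cases} \]

\paragraph{The tail.} Let $\bar X=\sum_iv_i$. For a $j$-canonical assignment $\cA$, define
\[ \Gamma_j=\sum_{k\in[K]}\theta_k\max\bigl\{0,\,f(w(C^{\cA}_k))-f(\bar X)\bigr\}. \]
By~\eqref{eq:stop}, the order of the items affects neither whether a customer enters the tail nor where she stops in it. Hence, $\Gamma_j$ depends only on $j$.

\paragraph{The algorithm.} For every $j\le\min\{N_0,h\}$, compute the length $\ell_j$ of a longest source-to-sink path. Choose $j$ to maximize $\ell_j+\Gamma_j$, and return the $j$-canonical assignment that places the items as this path does.

\subsection{Analysis}\label{sec:analysis}

By~\eqref{eq:stop}, customer $k$ sees the first product in slot $p$ exactly when $X_{p-1}(\sigma)<r^k_{\pi_{p-1}(\sigma)}$. Let $t_k(\sigma)$ be the last such slot. She may stop inside a bundle, so the weight she sees outside the tail lies between $X_{t_k(\sigma)}(\sigma)-2\eps u$ and $X_{t_k(\sigma)}(\sigma)$. Therefore,
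\begin{equation}\label{eq:sandwich}
M(\sigma)-\Gamma_j\ \le\ \sum_k\theta_kf\bigl(X_{t_k(\sigma)}(\sigma)\bigr)\ \le\ \sum_k\theta_kf\bigl(\hat X_{t_k(\sigma)}(\sigma)\bigr)\ \le\ M(\sigma)-\Gamma_j+3\eps u.
\end{equation}

\begin{lemma}\label{lem:sound}
A source-to-sink path of length $\ell$ defines an ordering $\sigma$ with $M(\sigma)\ge\ell+\Gamma_j-3\eps u$.
\end{lemma}

\begin{proof}
The path uses every slot and every item once, so it defines a bijection $\sigma$. A boundary $p\in[m-1]$ stays in $\partial A$ from the moment one of its two slots is filled until the other one is. Both arcs thus give it the same label. By induction on $p$, the bundles appear in order, and this label consists of the number of bundles in the first $p$ slots and of $\hat X_p(\sigma)$. The arc that fills slot $p$ therefore has $\pi=\pi_{p-1}(\sigma)$ and $V\ge X_{p-1}(\sigma)$. Telescoping separately for each customer gives
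\[ \ell\le\sum_{p\in[m]}\phi\bigl(\pi_{p-1}(\sigma),X_{p-1}(\sigma)\bigr)\Bigl(f(\hat X_p(\sigma))-f(\hat X_{p-1}(\sigma))\Bigr)=\sum_k\theta_kf\bigl(\hat X_{t_k(\sigma)}(\sigma)\bigr), \]
and~\eqref{eq:sandwich} completes the proof.
\end{proof}

\begin{lemma}\label{lem:complete}
For every ordering $\sigma^*$, we have $\ell_j+\Gamma_j\ge(1-7\eps)M(\sigma^*)-7\eps u$.
\end{lemma}

\begin{proof}
Take $\sigma$ and its schedule from Theorem~\ref{thm:structure}. By property~\ref{p:width}, following the schedule with the true labels of $\sigma$ yields a source-to-sink path. The arc that fills slot $p$ has $\pi=\pi_{p-1}(\sigma^*)$, by property~\ref{p:bundles}. It also has $V\le X^*_{p-1}$. Indeed, if $p$ is filled in turn, then $V=X_{p-1}(\sigma)$ and property~\ref{p:track} applies. Otherwise, $V=\hat X_{p-1}(\sigma)\le X_{p-1}(\sigma)+\eps u$ and property~\ref{p:slack} applies. Writing $t^*_k=t_k(\sigma^*)$ and telescoping as before,
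\[ \ell_j\ge\sum_k\theta_kf\bigl(\hat X_{t^*_k}(\sigma)\bigr)\ge(1-7\eps)\sum_k\theta_kf\bigl(X^*_{t^*_k}\bigr)-7\eps u\ge(1-7\eps)\bigl(M(\sigma^*)-\Gamma_j\bigr)-7\eps u. \]
The second inequality uses property~\ref{p:track} and~\eqref{eq:loss}, and the third uses~\eqref{eq:sandwich}. The lemma follows since $\Gamma_j\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:canonical}, \ref{lem:sound} and~\ref{lem:complete}, together with~\eqref{eq:unit}, the returned assignment has a market share of at least
\[ (1-7\eps)(1-18\eps)\cdot\opt-10\eps u\ \ge\ (1-45\eps)\cdot\opt. \]

It remains to bound the running time. Forming the bundles and $\cH$ takes $O(n\log n)+\eps^{-O(1)}$ time. For every position, we sort the $K$ reservation prices and store the partial sums of the proportions. This takes $O(nK\log(2K))$ time, after which $\phi$ can be evaluated by binary search. The tail consists of the heavy products outside $\cH$, followed by $\cB_{j+1},\dots,\cB_h$. Its prefix weights can thus be read from two precomputed arrays, and one binary search per customer yields $\Gamma_j$. Since there are at most $n+1$ values of $j$, all of these searches take $O(nK\log(2n))$ time.

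There are at most $(m+1)^{2d}$ sets with at most $d$ runs. In addition, $|\partial A|\le2d$, and the number of labels is $\eps^{-O(1)}$. All graphs can therefore be built and solved in $T\cdot\log(2K)$ time, where
\[ T=\eps^{-O(d)}=2^{O(\eps^{-1/2}\log^{5/2}(1/\eps))}. \]
Finally, $T\log(2K)\le T^2+\log^2(2K)$.
\end{proof}

\section{Existence of Small-Width Orderings}\label{sec:structure}

This section proves Theorem~\ref{thm:structure}. Section~\ref{sec:polytope} defines a polytope of fractional rearrangements of $\sigma^*$. Section~\ref{sec:lp} optimizes over it and reads a priority for each slot from the dual solution. Section~\ref{sec:rounding} rounds the optimum to a vertex. Sections~\ref{sec:onesided} and~\ref{sec:width} verify the four properties.

\subsection{The rearrangement polytope}\label{sec:polytope}

Let $x_p=v_{\sigma^*(p)}$, and put $U_p=u+X^*_p$ and $\gamma_p=\eps U_p$. Note that $\eps u=\gamma_0\le\gamma_1\le\dots\le\gamma_m$ and $U_m/U_0\le1+m/\eps$. We use the parameters
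\[ \delta=\sqrt{\frac{\eps}{3(1+\log_2m)}}\qquad\text{and}\qquad R=1+\Bigl\lceil\log_{1+\delta}\Bigl(1+\frac m{\eps^2}\Bigr)\Bigr\rceil=O\Bigl(\eps^{-1/2}\log^{3/2}\frac1\eps\Bigr), \]
and prove the theorem with $d=3R+1$.

\paragraph{Checkpoints.} Boundary $0$ is a \emph{checkpoint}. The checkpoint following $q$ is the first boundary $p\le m-1$ with $U_p>(1+\delta)U_q$, if there is one. The set $Q$ of checkpoints has size at most $R$.

\paragraph{Large and free slots.} A slot $p$ in which $\sigma^*$ places a product of $\cH$ is \emph{large} if $x_p>\delta U_{p-1}$, and \emph{free} otherwise. A large slot has $U_p>(1+\delta)U_{p-1}$, so there are at most $R$ of them.

\paragraph{Groups.} Split $\cH$ into \emph{coarse classes} according to the weight intervals $[(1+\delta)^q\eps u,(1+\delta)^{q+1}\eps u)$. There are at most $R$ nonempty classes, and each is an interval of item numbers. A \emph{group} is the set of free slots in which $\sigma^*$ places products of one coarse class.

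Let $\cR$ be the set of vectors obtained from $x$ by permuting coordinates within groups, and let $\cP$ be its convex hull. Coordinates that are not free are constant on $\cP$, and a free coordinate $s$ ranges over an interval of length at most $\delta x_s$. Hence,
\begin{equation}\label{eq:range}
|y_s-y'_s|\le\min\{\delta x_s,\ \delta^2U_s\}\qquad\text{for all }y,y'\in\cP\text{ and }s\in[m].
\end{equation}
The \emph{lag} of $y\in\cP$ at boundary $p$ is $\Delta_p(y)=\sum_{s\le p}(x_s-y_s)$. We always have $\Delta_0(y)=\Delta_m(y)=0$. We will also use the usual exchange argument: if $z\in\cR$ minimizes a linear function $\lambda\cdot z$ over $\cP$, then
\begin{equation}\label{eq:exchange}
\lambda_s>\lambda_{s'}\ \Longrightarrow\ z_s\le z_{s'}\qquad\text{for all slots $s,s'$ in the same group.}
\end{equation}

\subsection{Priorities from duality}\label{sec:lp}

Let $c_p=m2^{m-p}$, and consider the following linear program in $y\in\cP$ and $t\in\mathbb{R}^{m-1}$:
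\begin{equation}\label{eq:lp}
\begin{array}{lll}
\max&\sum_{p\in[m-1]}\bigl(\Delta_p(y)+c_pt_p\bigr)\\[3pt]
\text{s.t.}&t_p\le\Delta_p(y)&\text{for all }p\in[m-1],\\
&t_p\le2\gamma_p&\text{for all }p\in[m-1],\\
&\Delta_q(y)\le5\gamma_q&\text{for all }q\in Q\setminus\{0\}.
\end{array}
\end{equation}
The program rewards lag at every boundary and limits it only at checkpoints. It strongly prefers a lag of at least $2\gamma_p$, with earlier boundaries taking precedence. It is bounded, and $(x,0)$ is feasible. From now on, $y$ denotes the first part of an optimal solution.

\begin{lemma}\label{lem:dual}
There is a vector $\lambda\in\mathbb{R}^m$ such that $y$ minimizes $\lambda\cdot y$ over $\cP$, and such that the drops $g_p=\lambda_p-\lambda_{p+1}$ satisfy the following for all $p\in[m-1]$:
\begin{enumerate}
\item[(a)] $g_p\le1+c_p$, with equality if $\Delta_p(y)<2\gamma_p$.
\item[(b)] If $\Delta_p(y)>2\gamma_p$, then $g_p\le1$.
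\item[(c)] If $g_p\le0$, then $p\in Q$ and $\Delta_p(y)=5\gamma_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha_p,\beta_p,\mu_p\ge0$ be optimal dual multipliers for the three families of constraints, with $\mu_p=0$ for $p\notin Q$. By linear programming duality, complementary slackness holds, and the optimal solution maximizes the Lagrangian over $\cP\times\mathbb{R}^{m-1}$. The coefficient of $t_p$ in the Lagrangian must vanish, so $\alpha_p+\beta_p=c_p$. Moreover, $y$ maximizes $\sum_pg_p\Delta_p(y)$ over $\cP$, where $g_p=1+\alpha_p-\mu_p$. With $\lambda_s=\sum_{p=s}^{m-1}g_p$, this sum equals $\lambda\cdot(x-y)$, which proves the first assertion.

Clearly, $g_p\le1+c_p$. If $\Delta_p(y)<2\gamma_p$, then $\beta_p=\mu_p=0$, which gives (a). If $\Delta_p(y)>2\gamma_p\ge t_p$, then $\alpha_p=0$, which gives (b). If $g_p\le0$, then $\mu_p>0$, which gives (c).
\end{proof}

We call $\lambda_s$ the \emph{priority} of slot $s$. By (c), priorities strictly decrease along the slots between consecutive checkpoints.

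\subsection{Rounding to a vertex}\label{sec:rounding}

Call a coordinate \emph{active} on a face of $\cP$ if it is not constant on that face.

\begin{claim}\label{clm:face}
A nonempty face of $\cP$ with $a$ active coordinates has dimension at least $a/2$.
\end{claim}

\begin{proof}
The face is the convex hull of the vectors in $\cR$ that minimize some linear function. Split each group into \emph{cells}, the maximal sets of slots that have the same coefficient in this function. By~\eqref{eq:exchange}, all these minimizers put the same multiset of values in a given cell. Permuting values inside a cell keeps a vector optimal. The active coordinates are thus the slots of those cells that hold at least two distinct values. For any two slots $s,s'$ of such a cell, the difference of unit vectors $\mathbf{e}_s-\mathbf{e}_{s'}$ is parallel to the face. The cells are disjoint, and one with $a'\ge2$ active slots contributes $a'-1\ge a'/2$ dimensions.
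\end{proof}

\begin{lemma}\label{lem:round}
There is a vector $z\in\cR$ that minimizes $\lambda\cdot z$ over $\cP$ and satisfies $|\Delta_p(z)-\Delta_p(y)|\le\gamma_p$ for all $p$.
\end{lemma}

\begin{proof}
Let $F_0$ be the face of $\cP$ on which $\lambda$ is minimized, and let $y^0=y\in F_0$. Suppose that $y^i\in F_i$ and that $F_i$ has $a>0$ active coordinates. Going from left to right, split these into $\lfloor a/4\rfloor$ quadruples and at most three leftovers. The points of $F_i$ that have the same sum as $y^i$ on every quadruple form a nonempty polytope. Let $y^{i+1}$ be one of its vertices, and let $F_{i+1}$ be the face of $F_i$ that contains $y^{i+1}$ in its relative interior.

We have $\dim F_{i+1}\le a/4$. Otherwise, some line through $y^{i+1}$ parallel to $F_{i+1}$ would preserve all quadruple sums, and $y^{i+1}$ would not be a vertex. By Claim~\ref{clm:face}, $F_{i+1}$ has at most $a/2$ active coordinates. The active coordinates of $F_i$ among the first $p$ slots consist of whole quadruples and at most three more. Hence, \eqref{eq:range} gives $|\Delta_p(y^{i+1})-\Delta_p(y^i)|\le3\delta^2U_p$.

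After at most $1+\log_2m$ rounds, no coordinate is active, so we have reached a vertex $z$ of $F_0$. The lag at $p$ has changed by at most $3(1+\log_2m)\delta^2U_p=\gamma_p$.
\end{proof}

\subsection{Analysis: The lags}\label{sec:onesided}

\begin{lemma}\label{lem:upper}
$\Delta_p(z)\le7\gamma_p$ for every $p\in[m-1]$.
\end{lemma}

\begin{proof}
Let $q$ be the last checkpoint with $q\le p$. Then $X^*_p-X^*_q\le\delta U_q$. By~\eqref{eq:range} and~\eqref{eq:lp},
\[ \Delta_p(y)\le\Delta_q(y)+\delta(X^*_p-X^*_q)\le5\gamma_q+\delta^2U_q\le6\gamma_p, \]
and rounding adds at most $\gamma_p$.
\end{proof}

Neither the linear program nor the rounding requires lags to be nonnegative. The next lemma shows that they are nonetheless, owing to the rapid decay of the coefficients $c_p$.

\begin{lemma}\label{lem:lower}
For every $p\in[m-1]$, at least one of the following holds:
\begin{enumerate}
\item[(i)] $\Delta_p(z)\ge\eps u$.
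\item[(ii)] $\Delta_p(z)\ge0$, and each of the first $p$ slots has a strictly higher priority than each later slot.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Delta_p(y)\ge2\gamma_p$, then (i) follows from Lemma~\ref{lem:round}. Assume otherwise, so that $g_p=1+c_p$ by Lemma~\ref{lem:dual}(a).

\emph{Choosing a level set.} For $s\in[m-1]$, let $I_s=(\lambda_{s+1},\lambda_s]$, an interval of length $\max\{g_s,0\}$. Call $s$ \emph{forbidden} if $s>p$, or if $s<p$ and $\Delta_s(y)>2\gamma_s$. By Lemma~\ref{lem:dual}(a) and (b), the intervals of the forbidden indices have total length at most
\[ m+\sum_{s=p+1}^{m-1}c_s=m+m(2^{m-p}-2)<c_p<g_p. \]
We can therefore pick a value $\omega\in I_p$ that lies in none of them. Let $A=\{s\in[m]:\lambda_s\ge\omega\}$.

\emph{The runs of $A$.} A run of $A$ ends at a slot $s<m$ exactly when $\omega\in I_s$. Thus, one run ends at $p$, and no run ends at a forbidden index. Write the runs up to $p$, from left to right, as $[q_1+1,p_1],\dots,[q_J+1,p_J]$, with $p_J=p$. There is at most one further run, and it has the form $[q_{J+1}+1,m]$.

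For $i<J$, the index $p_i$ is not forbidden, so $\Delta_{p_i}(y)\le2\gamma_{p_i}$. Whenever $q_i>0$, we have $\lambda_{q_i}<\omega\le\lambda_{q_i+1}$, so $\Delta_{q_i}(y)=5\gamma_{q_i}$ by Lemma~\ref{lem:dual}(c). Lemma~\ref{lem:round} now gives
\begin{equation}\label{eq:ends}
\Delta_{p_i}(z)\le3\gamma_{p_i}\quad\text{for }i<J,\qquad\qquad\Delta_{q_i}(z)\ge4\gamma_{q_i}\quad\text{whenever }q_i>0.
\end{equation}

\emph{Comparing weights on $A$.} By~\eqref{eq:exchange}, in every group $z$ gives the smallest values to the slots that lie in $A$. Hence, $\sum_{s\in A}(x_s-z_s)\ge0$. A run $[q+1,p']$ contributes $\Delta_{p'}(z)-\Delta_q(z)$ to this sum. Since $\Delta_m(z)=0$, we get
\[ \Delta_p(z)\ \ge\ \Delta_{q_1}(z)+\sum_{i=2}^{J}\bigl(\Delta_{q_i}(z)-\Delta_{p_{i-1}}(z)\bigr)+\Delta_{q_{J+1}}(z), \]
where the last term is present only if the further run exists. By~\eqref{eq:ends} and since $\gamma_{q_i}\ge\gamma_{p_{i-1}}$, every term on the right is at least $\eps u$, except that the first one is zero when $q_1=0$. So (i) holds unless $A=[p]$, and in that case (ii) holds.
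\end{proof}

\subsection{Analysis: The ordering and its width}\label{sec:width}

\paragraph{The ordering.} List the slots by weakly decreasing priority, breaking ties by weakly increasing value of $z$. By~\eqref{eq:exchange}, the values of $z$ within each group weakly increase along this list. Let $\sigma$ agree with $\sigma^*$ on all slots that are not free. For each group, hand the items that $\sigma^*$ places in this group to its slots, by increasing item number along the list. Then $v_{\sigma(s)}=z_s$ for every slot $s$, and so $X_p(\sigma)=X^*_p-\Delta_p(z)$.

Bundles have not moved, which gives property~\ref{p:bundles}. Lemmas~\ref{lem:upper} and~\ref{lem:lower} give property~\ref{p:track}.

\paragraph{Counting runs.} Let $A'_t$ be the set of the first $t$ slots in the list. If a run of $A'_t$ starts at slot $s+1\ge2$, then $\lambda_s\le\lambda_{s+1}$, so $s\in Q$ by Lemma~\ref{lem:dual}(c). Since also $0\in Q$, the set $A'_t$ has at most $R$ runs.

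The bundles placed in one run of $A'_t$ have consecutive numbers, so the bundles in $\sigma(A'_t)$ form at most $R$ runs. If we disregard the items of large slots, $\sigma(A'_t)$ meets each coarse class in an initial segment. The products in $\sigma(A'_t)$ are therefore obtained from a union of at most $R$ intervals by inserting or deleting at most $R$ items, and they form at most $2R$ runs. In total, $\sigma(A'_t)$ has at most $3R$ runs.

\paragraph{The schedule.} Call $t\in\{0,\dots,m\}$ an \emph{anchor} if $A'_t=[t]$; both $0$ and $m$ are anchors. For consecutive anchors $t<t'$, the slots $t+1,\dots,t'$ occupy places $t+1,\dots,t'$ of the list in some order. Move slot $t+1$ to the front of this stretch, without changing $\sigma$. Doing so for all pairs of consecutive anchors defines our schedule.

Each set $A_t$ of this schedule is a prefix of the original list plus at most one slot. Hence, property~\ref{p:width} holds with $d=3R+1$. Moreover, slot $p$ is filled in turn whenever $p-1$ is an anchor. If $p-1$ is not an anchor, alternative (ii) of Lemma~\ref{lem:lower} fails at $p-1$, and so $\Delta_{p-1}(z)\ge\eps u$. This is property~\ref{p:slack}, and the proof of Theorem~\ref{thm:structure} is complete. \qed

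\section{Concluding Remarks}

\paragraph{Removing the logarithmic factors?} Theorems~\ref{thm:hard} and~\ref{thm:main} determine the power of $1/\eps$ in the exponent, under the stated assumption on 3-SAT. They do not determine the lower-order factors. Of our $\log^{5/2}\frac1\eps$, one logarithm comes from the range of weights, one from encoding the states, and the remaining half from the rounding in Lemma~\ref{lem:round}. We do not know whether a dependence of $2^{O(1/\sqrt\eps)}$ is attainable.

\paragraph{Product-dependent prices?} Our analysis relies on the fact that a longer search never lowers the objective. This fails for the revenue maximization variant proposed by \citet{SS25}, where an additional cheap product can draw demand away from expensive ones. Our algorithm does not address that variant.

\end{document}
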